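\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,mathtools,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\calD}{\mathcal D}
\newcommand{\frA}{\mathfrak A}
\newcommand{\frX}{\mathfrak X}
\newcommand{\frY}{\mathfrak Y}
\newcommand{\bP}{\mathbf P}
\newcommand{\scp}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
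\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mixed Order Complexes on Lipschitz Domains]
{The Fredholm Property and the Index\\ of Mixed Order Complexes on Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which complexes of differential operators, with smooth coefficients and mixed orders, are Fredholm on the Sobolev spaces of a given bounded Lipschitz domain when no boundary condition is imposed. This happens if and only if no complex characteristic has its imaginary part in the Kashiwara--Schapira microsupport of the closed domain. The same condition characterises the homotopy formulas from which regular decompositions and compact embeddings are derived. We then express the index through the principal symbol at complex frequencies. The formula covers all Fredholm cases in dimension at most three and on $C^1$ or convex domains; on other Lipschitz domains it needs a somewhat stronger hypothesis. In the absence of complex characteristics the index is the Euler characteristic of the domain times a number which depends only on the ranks and orders. Finally, we answer a question of Pauly and Waurick by elliptic, maximal compact complexes on the unit ball of $\R^3$ that violate their index formula.
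\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An index theorem has two parts: a criterion for the Fredholm property and a formula for the index. On a closed manifold the criterion is ellipticity. At a smooth boundary one adds the Shapiro--Lopatinskii condition, which comes from a model problem on the tangent half-space. A Lipschitz boundary offers no such model. At a single point it may have a continuum of different blow-ups, each as rough as the domain itself.

Many complexes from mathematical physics are nevertheless Fredholm on all bounded Lipschitz domains $\om\subset\R^3$. Following \cite{BL}, Pauly and Waurick \cite{PW} attach to a Hilbert complex $(A_0,A_1,A_2)$ the Dirac-type operator
\begin{equation}\label{eq:D}
\calD=\begin{pmatrix}A_2&0\\A_1^*&A_0\end{pmatrix}.
\end{equation}
Here the $A_j$ carry full homogeneous boundary conditions and their adjoints carry none. For the de Rham complex, the two biharmonic complexes and the elasticity complex they find, in topological notation,
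\begin{equation}\label{eq:PW}
\ind\calD=-\frac{\dim\ker A_2^*}{b_0(\om)}\,\chi(\om),
\end{equation}
with the factors $1,4,4,6$. They ask whether other differential operators can violate \eqref{eq:PW}, see \cite[Problem 2.2]{PW}. Behind this lie two general questions. Which complexes are Fredholm on which Lipschitz domains? And what is their index?

We consider an arbitrary complex $P$ of differential operators with smooth coefficients, acting without boundary conditions on the Sobolev spaces that match its orders. We call $P$ \emph{Fredholm} if its cohomology is finite-dimensional, and write $\chi(P)$ for the alternating sum of the dimensions. In three dimensions our results take the following form.

\begin{theorem}\label{thm:intro}
Let $\om\subset\R^3$ be open and bounded with strong Lipschitz boundary, and let $p(x,\zeta)$ be the sequence of principal symbols of $P$. Then $P$ is Fredholm if and only if
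\begin{itemize}
\item[\bf(a)] $p(x,\xi)$ is exact for all $x\in\overline\om$ and $\xi\in\R^3\setminus\{0\}$, and
\item[\bf(b)] whenever $x\in\partial\om$, $\zeta\in\C^3\setminus\{0\}$ and $p(x,\zeta)$ is not exact, $\om$ is near $x$ a Lipschitz epigraph in one of the directions $\pm\Re\zeta\times\Im\zeta$.
\end{itemize}
In this case $\chi(P)$ is the topological index of $p(x,\xi+iw(x))$, where $w$ is a suitable vector field that plays the role of the inner normal on $\partial\om$.
\end{theorem}

\begin{corollary}\label{cor:intro}
For every integer $k\ge0$ there is an elliptic, maximal compact complex of first order operators with polynomial coefficients and ranks $1,3,3,1$ on the unit ball of $\R^3$ such that $\dim\ker A_2^*=1$ and $\ind\calD=k-1$. Hence \eqref{eq:PW} fails for $k\ge1$.
\end{corollary}

The main result is the criterion in all dimensions, Theorem \ref{thm:crit}. It identifies the set that has to replace the normal in the Shapiro--Lopatinskii condition. This is neither the set of limits of normals nor its convex hull, see Remark \ref{rem:sharp}. It is the microsupport of \cite{KS}, which is defined by the local cohomology of sublevel sets.

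Let us describe the earlier work. For a single overdetermined operator, the role of complex characteristics goes back to Aronszajn \cite{Ar} and Smith \cite{Sm}; see \cite{IMOT} for recent solution formulas. At smooth boundaries, Sweeney \cite{Sw} studied coerciveness of the Neumann problem for first order complexes, and general theories based on the calculus of \cite{BdM} are given in \cite{SSe,KL}. On Lipschitz domains, Costabel and McIntosh \cite{CM} treated the de Rham complex. Further complexes were reduced to it by explicit algebraic identities in \cite{PZ,AH,CH}. In those results the directions of the boundary play no role.

The closest result is the theory of elliptic pairs of Schapira and Schneiders \cite{SS}, see also \cite{BNT}. For analytic coefficients and constructible sheaves, such as those given by subanalytic domains, they prove finiteness and an index formula when the characteristic variety and the microsupport meet only in the zero section. The form of our condition is theirs. What is new here is that it is sufficient for smooth coefficients and arbitrary Lipschitz boundaries, without loss of derivatives, and that it is also necessary.

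The proofs do not flatten the boundary. They use the algebra of the commuting operators $\partial_1,\dots,\partial_n$ to compare $P$ with Koszul complexes, as in the theory of supports \cite{Ne} and of joint spectra \cite{Ta,Sl}. For necessity, a characteristic $\zeta$ passes the estimates for $P$ on to the de Rham complex with weight $e^{i\zeta\cdot x/h}$. Letting $h\to0$, in the manner of \cite{AV}, yields topological information. For sufficiency, any failure of the Fredholm property is traced to the de Rham complex or to a complex $(\partial_{\bar z},\partial_t)$ on $\C\times\R^{n-2}$. The latter is controlled by the homology of the slices $\{z=\mathrm{const}\}$ of $\om$, which recalls Treves' criterion for local solvability \cite{CoH}. We treat it by an extension operator of Whitney--Jones type \cite{Jo} built from Whitney forms. Extension operators commuting with $d$ are known, see \cite{Li}; ours also has to respect the slices.

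The paper is organised as follows. Section \ref{sec:overview} states the results. Section \ref{sec:param} treats parametrices and passes to Hilbert complexes. Necessity is shown in Section \ref{sec:nec}, and sufficiency in Sections \ref{sec:slices} and \ref{sec:suff}. The index is computed in Section \ref{sec:index}. Section \ref{sec:three} contains the three-dimensional case and the examples, and Section \ref{sec:con} a short conclusion.

\section{A Brief Overview of the Main Results}\label{sec:overview}

Throughout, $\om\subset\R^n$, $n\ge2$, is open, bounded and locally a Lipschitz epigraph. We put $Z:=\overline\om$ and $D:=-i\nabla$. The spaces $H^s(\om)$ and $C^\infty(Z)$ consist of restrictions from $\R^n$. The norm of $H^s$ is $\|\cdot\|_s$, and $\|\cdot\|:=\|\cdot\|_0$. Functions and cohomology are complex.

For $0\le j\le J$ fix ranks $r_j$ and integer weights $a_{j1},\dots,a_{jr_j}$. Let $P_j$ be an $r_{j+1}\times r_j$ matrix of differential operators with coefficients in $C^\infty(Z)$. Its entry $(\alpha,\beta)$ has order at most $a_{j+1,\alpha}-a_{j\beta}$, and vanishes if this number is negative. We assume $P_{j+1}P_j=0$. For $s\in\R$ we obtain the complex
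\begin{equation}\label{eq:X}
0\to X_0^s\xrightarrow{P_0}X_1^s\xrightarrow{P_1}\cdots\xrightarrow{P_{J-1}}X_J^s\to0,\qquad
X_j^s:=\bigoplus_\beta H^{s-a_{j\beta}}(\om).
\end{equation}
The terms of maximal permitted order form the symbol complex $p(x,\zeta)$. We set
$$\Char P:=\{(x,\zeta)\in Z\times(\C^n\setminus\{0\}):p(x,\zeta)\text{ is not exact}\}.$$
This set is invariant under $\zeta\mapsto c\zeta$, $c\in\C\setminus\{0\}$.

\begin{definition}[{\cite[Definition 5.1.2]{KS}}]\label{def:N}
Let $x\in Z$ and $\nu\in\R^n$. We say that $\nu\notin N_x$ if
$$\varinjlim_{r\to0}H^*\big(Z\cap B(y,r),\,Z\cap B(y,r)\cap\{f<0\}\big)=0$$
for all points $y$ and real $C^1$ functions $f$ such that $f(y)=0$ and $(y,\nabla f(y))$ lies in some fixed neighbourhood of $(x,\nu)$.
\end{definition}

Thus $N_x$ is the fibre of the microsupport of the constant sheaf $\C_Z$. The microsupport is closed and conic. We always have $0\in N_x$, and $N_x=\{0\}$ exactly for $x\in\om$. Since $Z$ is a topological manifold with interior $\om$, we may replace $Z$ by $\om$ in the cohomology groups above.

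For $x\in\partial\om$ let $C_x$ be Clarke's cone, the convex cone generated by all limits of inner normals at points tending to $x$. Put $C_x:=\{0\}$ for $x\in\om$. The cone $C_x$ is closed, contains no line and is upper semicontinuous in $x$. Integration along segments shows:
\begin{equation}\label{eq:hyper}
\begin{gathered}
\text{if $v\cdot\nu>0$ for all $\nu\in C_x\setminus\{0\}$, then $y+\sigma v'\in\om$}\\
\text{for $y\in\om$ near $x$, $v'$ near $v$ and small $\sigma>0$.}
\end{gathered}
\end{equation}
We have $N_x\subset C_x$, with equality for $C^1$ domains and for convex domains, see \cite[Section 5.3]{KS} and \cite{Vi}.

For a cone $K\subset\R^n$ let $T_K:=(\R^n+iK)\setminus\{0\}$. We consider two conditions:
\begin{itemize}
\item[\bf(N)] $p(x,\cdot)$ is exact on $T_{N_x}$ for all $x\in Z$,
\item[\bf(C)] $p(x,\cdot)$ is exact on $T_{C_x}$ for all $x\in Z$.
\end{itemize}
By homogeneity, (N) means that for each $(x,\zeta)\in\Char P$ the vectors $\Re\zeta$ and $\Im\zeta$ span a plane which meets $N_x$ only in $0$.

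\begin{definition}
Let $U\subset\R^n$ be open. A \emph{parametrix over $U$} consists of numbers $t_j\in\R$, bounded operators $B_j:X_j^{t_j}\to X_{j-1}^{t_j}$ and compact operators $K_j$ on $X_j^{t_j}$ such that
\begin{equation}\label{eq:param}
u=P_{j-1}B_ju+B_{j+1}P_ju+K_ju
\end{equation}
for all $u\in C^\infty(Z)^{r_j}$ supported in $U$. For $U=\R^n$ we speak of a \emph{parametrix}.
\end{definition}

\begin{theorem}\label{thm:crit}
The following conditions are equivalent:
\begin{itemize}
\item[\bf(i)] The complex \eqref{eq:X} is Fredholm for some $s\in\R$.
\item[\bf(ii)] It is Fredholm for all $s\in\R$, and the inclusions between these complexes induce isomorphisms in cohomology.
\item[\bf(iii)] $P$ has a parametrix.
\item[\bf(iv)] Condition {\rm(N)} holds.
\end{itemize}
\end{theorem}

The setting of \cite{PW} is that of \emph{pure weights}: $a_{j\beta}=a_j$ and $m_j:=a_{j+1}-a_j\ge1$. Let $\bP_j$ be the maximal realisation of $P_j$ in $L^2(\om)$. With $t_j=a_j$, formula \eqref{eq:param} is a regular decomposition.

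\begin{corollary}\label{cor:hilbert}
Assume pure weights and {\rm(N)}. Then
$$\dom\bP_j=H^{m_j}(\om)^{r_j}+P_{j-1}H^{m_{j-1}}(\om)^{r_{j-1}}\qquad(j<J),$$
all embeddings $\dom\bP_j\cap\dom\bP_{j-1}^*\hookrightarrow L^2$ are compact, and $\ker\bP_j\cap\ker\bP_{j-1}^*$ is isomorphic to the $j$th cohomology group of \eqref{eq:X}. For $J=3$ the complex $(A_0,A_1,A_2):=(\bP_2^*,\bP_1^*,\bP_0^*)$ is thus maximal compact in the sense of \cite{PW}, and $\ind\calD=-\chi(P)$.
\end{corollary}

We call a continuous field $w:Z\to\R^n$ \emph{admissible} if for each $x\in\partial\om$ we have $w(x)\ne0$, the cone $K=C_x+\R_{\ge0}w(x)$ contains no line, and $p(x,\cdot)$ is exact on $T_K$. On a $C^1$ domain satisfying (N), any continuous extension of the inner normal is admissible. If (C) holds and $w$ is admissible, then $p(x,\xi+iw(x))$ is exact outside a compact subset of $\om\times\R^n$. It therefore defines a class in $K$-theory with compact supports. Let
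$$\ind_t:K(\om\times\R^n)\to K(\R^{2n})\cong\Z$$
be the topological index of \cite{AS}.

\begin{theorem}\label{thm:index}
Assume {\rm(C)}. Then admissible fields $w$ exist, and for each of them
$$\chi(P)=\ind_t\big[p(x,\xi+iw(x))\big].$$
If $n\le3$, or if $\om$ is $C^1$ or convex, then {\rm(C)} holds whenever $P$ is Fredholm.
\end{theorem}

\begin{corollary}\label{cor:GB}
If $\Char P=\emptyset$, then $P$ is Fredholm and
$$\chi(P)=\mathsf N\,\chi(\om),\qquad
\mathsf N:=\frac{(-1)^n}{n!}\sum_{j,\beta}(-1)^ja_{j\beta}^{\,n}.$$
If $p$ does not depend on $x$, then $\Char P=\emptyset$ is also necessary for the Fredholm property.
\end{corollary}

This explains the factors in \eqref{eq:PW}:
$$\begin{array}{l|c|c|c}
\text{complex}&\text{ranks}&\text{weights}&\mathsf N\\\hline
\text{de Rham}&1,3,3,1&0,1,2,3&1\\
\text{divDiv}&3,8,6,1&0,1,2,4&4\\
\text{Gradgrad}&1,6,8,3&0,2,3,4&4\\
\text{elasticity}&3,6,6,3&0,1,3,4&6
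\end{array}$$

\section{Parametrices and the Hilbert Complex}\label{sec:param}

\subsection{One-Sided Convolutions}\label{sec:conv}

Fix $x_0\in Z$. Near $x_0$ the set $\om$ agrees with a Lipschitz epigraph $\om'=\{\delta>0\}$. Here $\delta$ is Lipschitz and $\delta(x+\lambda e)=\delta(x)+\lambda$ for a unit vector $e$. There is a closed convex cone $\Gamma$ with $e$ in its interior and $\om'+\Gamma\subset\om'$. For a finite measure $q$ with compact support in $\Gamma$ and $0<h\le1$ let
$$q_hu(x):=\int u(x+hy)\,dq(y),\qquad \hat q(\zeta):=\int e^{iy\cdot\zeta}\,dq(y).$$
Then $q_h=\hat q(hD)$ acts on every $H^s(\om')$, commutes with $D$, and moves supports by $O(h)$. For small $h$ it therefore acts on distributions on $\om$ supported near $x_0$.

We call $q$ a \emph{kernel} if it is smooth and $\hat q(\xi)=O(|\xi|^M)$. In each argument the Sobolev exponents stay in a bounded set, and we fix $M\ge|s-t|+2$ for all exponents $s,t$ that occur. For a kernel $q$ and $a\in C_c^\infty(\R^n)$ we have
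\begin{equation}\label{eq:single}
\|q_hu\|_t\le Ch^{s-t}\|u\|_s,\qquad \|[a,q_h]u\|_t\le Ch^{1+s-t}\|u\|_s,
\end{equation}
and, with $h_k:=2^{-k}$,
\begin{equation}\label{eq:square}
\sum_{k\ge0}h_k^{2(t-s)}\|q_{h_k}u\|_t^2\le C\|u\|_s^2,\qquad
\Big\|\sum_{k\ge0}q_{h_k}v_k\Big\|_s^2\le C\sum_{k\ge0}h_k^{2(t-s)}\|v_k\|_t^2.
\end{equation}
On $\R^n$ these follow from Plancherel's theorem. For the commutator, expand $a$ into exponentials $e^{i\xi'\cdot x}$ and use
$$|\hat q(h\xi+h\xi')-\hat q(h\xi)|\le Ch\langle\xi'\rangle^{1+|s-t|}(h\langle\xi\rangle)^{s-t}.$$
The estimates pass to the quotient spaces $H^s(\om')$.

We shall use Rychkov's reproducing formula \cite{Ry}. Take a smooth $\omega$ with compact support in $\Gamma$ and $\hat\omega=1+O(|\xi|^M)$. Put $F(a):=3a^2-2a^3$. For $a=\hat\omega(\xi/2)$ and $b=\hat\omega(\xi)$, both factors in
$$F(a)-F(b)=(a-b)(3a+3b-2a^2-2ab-2b^2)$$
are transforms of kernels, say $\varphi$ and $\psi$. Writing $\varphi_k,\psi_k$ for $\varphi_{h_k},\psi_{h_k}$, we get
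\begin{equation}\label{eq:repro}
1=F(\omega_{h_{k_0}})+\sum_{k\ge k_0}\varphi_k\psi_k.
\end{equation}

\subsection{Change of the Sobolev Order}

\begin{lemma}\label{lem:transfer}
Let $P$ have a parametrix over a neighbourhood of $x_0$. Then $x_0$ has a neighbourhood $V$ with the following property. For $\eta\in C_c^\infty(V)$ and $S>0$ there is an operator $\widetilde B$ of degree $-1$ such that, for all $|s|\le S$, $\widetilde B$ is bounded and $P\widetilde B+\widetilde BP-\eta$ is compact on $X^s$.
\end{lemma}

\begin{proof}
Let $V$ be small and let $\eta'\in C_c^\infty(V)$ equal $1$ near $\supp\eta$. For large $k_0$ put
$$\widetilde B:=\sum_{k\ge k_0}\varphi_k\eta'B\psi_k\eta.$$
By \eqref{eq:square} this is bounded on $X^s$. By \eqref{eq:param}, on smooth sections
$$P\widetilde B+\widetilde BP=\sum\varphi_k\psi_k\eta+\sum[P,\varphi_k\eta']B\psi_k\eta
-\sum\varphi_k\eta'B[P,\psi_k\eta]-\sum\varphi_k\eta'K\psi_k\eta.$$
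The first sum equals $\eta$ up to a smoothing operator, by \eqref{eq:repro}. The terms of the second and third sums are compact, and by \eqref{eq:single} they have norm $O(h_k)$ on $X^s$. The same holds for the last sum if $K$ has finite rank and smooth range. A general $K$ is a norm limit of such operators, and the last sum has norm at most $C\|K\|$ by \eqref{eq:square}.
\end{proof}

\begin{proposition}\label{prop:universal}
Let $P$ have a parametrix, and let $S>0$. Then there are a finite-dimensional subcomplex $F\subset X^S$, a projection $R$ onto $F$ and an operator $B'$, both bounded on all $X^s$ with $|s|\le S$, such that
\begin{equation}\label{eq:univ}
PB'+B'P=1-R.
\end{equation}
\end{proposition}

\begin{proof}
Summing over a partition of unity, Lemma \ref{lem:transfer} gives $\widetilde B$ such that the chain map $T:=P\widetilde B+\widetilde BP$ is a compact perturbation of $1$ on each $X^s$. Every power $T^l$ has index zero. As $s$ increases, its kernel can only shrink, and by density its cokernel can only grow. So $\ker T^l$ does not depend on $s$. By the Riesz--Schauder theory, $X^s=F\oplus T^lX^s$ with $F:=\ker T^l$ for large $l$. Both summands are subcomplexes, and $T$ is invertible on the second. Let $R$ be the projection onto $F$ and put $B':=T^{-1}(1-R)\widetilde B$.
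\end{proof}

A Fredholm complex of Hilbert spaces has a parametrix, given by the generalised inverses and the harmonic projections. By \eqref{eq:univ} the inclusion $F\subset X^s$ is a homotopy equivalence. Hence (i), (ii) and (iii) in Theorem \ref{thm:crit} are equivalent.

\begin{proof}[Proof of Corollary \ref{cor:hilbert}, given Theorem \ref{thm:crit}]
Take $S$ large. For $u\in\dom\bP_j$ we have $u=PB'u+B'Pu+Ru$ with $B'u\in H^{m_{j-1}}$ and $B'Pu+Ru\in H^{m_j}$. This gives the decomposition, and shows that $F$ also computes the cohomology of $(\dom\bP_j)_j$. If in addition $u\in\dom\bP_{j-1}^*$, then
$$\|u\|^2=\scp{B'u}{\bP_{j-1}^*u}+\scp{B'\bP_ju}{u}+\scp{Ru}{u}.$$
As $B'$ and $R$ are compact on $L^2$, a weakly null sequence in $\dom\bP_j\cap\dom\bP_{j-1}^*$ tends to zero in $L^2$. So the embeddings are compact, the ranges are closed, and the harmonic fields represent the cohomology. Finally, $\ker\calD$ consists of the harmonic fields of odd degree and $\ker\calD^*$ of those of even degree, see \cite[Section 3]{PW}.
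\end{proof}

\section{The Necessity of the Condition}\label{sec:nec}

We need two facts on a complex $\mathcal C$ of modules over a commutative ring.
\begin{itemize}
\item[\bf(A1)] If $\mathcal K$ is the Koszul complex of $b_1,\dots,b_l$, then each $b_i$ is null-homotopic on $\mathcal K$ and so vanishes on $H(\mathcal K\otimes\mathcal C)$.
\item[\bf(A2)] If an endomorphism of $\mathcal C$ vanishes on $H(\mathcal C)$ and $\mathcal F$ is a finite complex of free modules, then a power of it vanishes on $H(\mathcal F\otimes\mathcal C)$.
\end{itemize}
The second follows by filtering $\mathcal F$ by degree.

In this section $P$ has a parametrix, $(x_0,\zeta)\in\Char P$ and $\nu:=\Im\zeta$. We show that $\nu\notin N_{x_0}$. The case $\nu=0$ is included.

\subsection{The Weighted De Rham Complex}

On differential forms let $d_h:=hd-i\zeta\wedge$. We write $\dom d$ for the space of $L^2$ forms $u$ on $\om$ with $du\in L^2$.

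\begin{lemma}\label{lem:solve}
There is $C\ge1$ with the following property. For $0<h<1/C$ and $u\in\dom d$ supported in $B(x_0,1/C)$ there is $v\in\dom d$ such that
$$\|v\|\le C\|u\|,\qquad\|u-d_hv\|\le\tfrac14\|u\|+C\|d_hu\|.$$
\end{lemma}

\begin{proof}
Suppose not. Then there are numbers $h=h(k)\to0$ and forms $u_k$ with $\|u_k\|=1$ and supports shrinking to $x_0$ such that
\begin{equation}\label{eq:contra}
\|u_k-d_hv\|>\tfrac14+k\|d_hu_k\|\qquad\text{whenever }\|v\|\le k.
\end{equation}
Taking $v=0$ gives $d_hu_k\to0$.

Consider sequences $(y_k)$ in $C^\infty(Z)$ with supports shrinking to $x_0$ such that $\|(hD)^\alpha y_k\|$ is bounded for each $\alpha$. Let $\frY$ be the space of these sequences, modulo those for which all these norms tend to zero. It is a module over $\C[\xi]$, with $\xi$ acting as $hD$. Choose a kernel $q$ with $\hat q(\zeta)=1$. For instance, take $\hat q(\xi)=c(\xi\cdot\bar\zeta)^M\hat b(\xi)$ with a bump function $b$ of small support in $\Gamma$. Then $q_h$ defines an endomorphism $q$ of $\frY$.

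\emph{Step 1: $q^2$ vanishes on $H(p(x_0,\xi)\otimes\frY)$.}
Let $\Theta$ be the diagonal matrix with entries $h^{-a_{j\beta}}$. The operator $P_h:=\Theta^{-1}P\Theta$ acts on $\frY$ as $p(x_0,\xi)$. Let $(y_k)$ be a cycle and put $g_k:=\Theta q_hy_k$. Since $Pg_k=\Theta(q_hP_hy_k+[P_h,q_h]y_k)$, the estimates \eqref{eq:single} give
$$\|g_k\|_{X^t}=O(h^{-t}),\qquad\|Pg_k\|_{X^t}=o(h^{-t})$$
for all relevant $t$. Using the first bound for $t-1$ as well, we see that $h^tg_k\to0$ weakly in $X^t$.

Let $L_h:=\Theta^{-1}q_h\eta$, where $\eta$ is a cut-off function equal to $1$ near $x_0$. By \eqref{eq:single},
$$\|(hD)^\alpha L_hv\|\le C_\alpha h^t\|v\|_{X^t},\qquad
\|(hD)^\alpha(P_hL_h-L_hP)v\|\le C_\alpha h^{t+1}\|v\|_{X^t}.$$
Apply $L_h$ to $g_k=PBg_k+BPg_k+Kg_k$. The last two terms become negligible, and we obtain
$$q_h^2y_k=P_hL_hBg_k+o(1).$$
Here $L_hBg_k$ is bounded, and both statements hold in each norm $\|(hD)^\alpha\cdot\|$. Take cut-off functions $\eta_k$ equal to $1$ on $\supp q_h^2y_k$, with supports shrinking to $x_0$ so slowly that $(hD)^\alpha\eta_k\to0$ uniformly for $\alpha\ne0$. Then $(\eta_kL_hBg_k)$ is a primitive of $(q_h^2y_k)$ with components in $\frY$.

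\emph{Step 2: passage to $d_h$.}
Let $\mathcal K$ be the Koszul complex of $\xi-\zeta$ over $\C[\xi]$. Up to the factor $i$, the differential of $\mathcal K\otimes\frY$ is $d_h$. Since $\mathcal K$ resolves $\C[\xi]/(\xi-\zeta)$, the finite free complexes $\mathcal K\otimes p(x_0,\xi)$ and $\mathcal K\otimes_\C p(x_0,\zeta)$ are both quasi-isomorphic to $p(x_0,\zeta)$. They are therefore homotopy equivalent. This gives an isomorphism
$$H\big(\mathcal K\otimes p(x_0,\xi)\otimes\frY\big)\cong H(\mathcal K\otimes\frY)\otimes_\C H\big(p(x_0,\zeta)\big)$$
commuting with $q$. The last factor is nonzero. By Step 1 and (A2), some power $q^l$ vanishes on $H(\mathcal K\otimes\frY)$.

\emph{Step 3: conclusion.}
The sequence $(q_hu_k)$ is a cycle in $\mathcal K\otimes\frY$. Let $Q$ be the kernel with $\hat Q=\hat q^{\,l+1}$. By Step 2, $Q_hu_k=d_hv_k+o(1)$ in $L^2$ with $v_k$ bounded. As $\hat Q(\zeta)=1$, we have
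$$\hat Q(\xi)-1=\sum_j(\xi_j-\zeta_j)\hat\mu_j(\xi),\qquad
\hat\mu_j(\xi):=\int_0^1\partial_j\hat Q\big(\zeta+\theta(\xi-\zeta)\big)\,d\theta,$$
where the $\mu_j$ are finite measures with compact support in $\Gamma$. Let $\iota_j$ be contraction with the $j$th unit vector. Then $I_h:=i\sum_j\hat\mu_j(hD)\iota_j$ is uniformly bounded on $L^2$, and $1-Q_h=d_hI_h+I_hd_h$. Hence $u_k=d_h(v_k+I_hu_k)+o(1)$, contradicting \eqref{eq:contra}.
\end{proof}

\subsection{The Vanishing of the Local Cohomology}

A \emph{smooth $k$-chain} is a smooth $k$-vector field with compact support. It is paired with $k$-forms by integration, and $\partial$ denotes the transpose of $d$. By de Rham's theorem, smooth chains compute the homology of open sets and of pairs of open sets.

\begin{proof}[Proof of Theorem \ref{thm:crit}, {\rm(iii)}$\Rightarrow${\rm(iv)}]
Let $C$ be as in Lemma \ref{lem:solve} and put $\eps:=1/(16C)$. Let $y\in Z$ be close to $x_0$, and let $f$ be $C^1$ with $f(y)=0$ and $|\nabla f(y)-\nu|<\eps$. Take any $r$ so small that $B(y,3r)\subset B(x_0,1/C)$ and $|\nabla f-\nu|\le\eps$ on $B(y,3r)$. Write $\om_R:=\om\cap B(y,R)$ and
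$$G_h(x):=\exp\big((i\Re\zeta\cdot x-f(x))/h\big),\qquad
d_f:=G_h\,hd\,G_h^{-1}=d_h+(\nabla f-\nu)\wedge.$$

Let $u$ be a $d_f$-closed $L^2$ form on $\om_R$, $r\le R\le2r$. Take $\rho\in C_c^\infty(B(y,R))$ with $0\le\rho\le1$, $\rho=1$ on $B(y,R-h/\eps)$ and $|\nabla\rho|\le2\eps/h$. Then $\|d_h(\rho u)\|\le3\eps\|u\|$. Lemma \ref{lem:solve}, applied to $\rho u$, gives $v$ with $\|v\|\le C\|u\|$ and
$$\|u-d_fv\|_{L^2(\om_{R-h/\eps})}\le(\tfrac14+3C\eps+C\eps)\|u\|=\tfrac12\|u\|.$$
The remainder is again $d_f$-closed. We start with $R=2r$ and repeat this step $\lfloor\eps r/h\rfloor$ times. With $\gamma:=\eps r\log2$ we obtain, on $\om_r$,
\begin{equation}\label{eq:iter}
u=d_fv+u',\qquad\|v\|\le2C\|u\|_{L^2(\om_{2r})},\qquad\|u'\|\le2e^{-\gamma/h}\|u\|_{L^2(\om_{2r})}.
\end{equation}

Choose $r'\le r$ with $f<\gamma/2$ on $B(y,r')$. It suffices to show that every class in $H^*(\om_{3r},\om_{3r}\cap\{f<0\})$ vanishes on every smooth chain $c$ in $\om_{r'}$ with $\supp\partial c\subset\{f<0\}$. Fix $0<\kappa<\gamma/2$ with $f\le-2\kappa$ on $\supp\partial c$.

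The class is represented by a smooth closed form $\alpha$ on $\om_{3r}$ together with a primitive $\beta$ on $\om_{3r}\cap\{f<0\}$. Let $\eta$ be smooth on $B(y,3r)$, supported in $\{f<0\}$ and equal to $1$ on $\{f\le-\kappa/2\}$. Put $\alpha':=\alpha-d(\eta\beta)$. The value of the class on $c$ is
$$\scp{\alpha}{c}-\scp{\beta}{\partial c}=\scp{\alpha'}{c}.$$
For small $\sigma>0$ the translate $\alpha_\sigma:=\alpha'(\cdot+\sigma e)$ is closed and bounded on $\om_{2r}$, and it vanishes where $f<-\kappa$. So $u:=G_h\alpha_\sigma$ is $d_f$-closed and has norm $O(e^{\kappa/h})$. By \eqref{eq:iter},
$$\scp{\alpha_\sigma}{c}=h\scp{G_h^{-1}v}{\partial c}+\scp{G_h^{-1}u'}{c}
=O(e^{-\kappa/h})+O(e^{(\kappa-\gamma/2)/h}).$$
Letting $h\to0$ and then $\sigma\to0$ gives $\scp{\alpha'}{c}=0$. Hence $\nu\notin N_{x_0}$.
\end{proof}

\section{The Construction of the Extension Operator}\label{sec:slices}

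Let $x_0\in\partial\om$, and let $\Pi\subset\R^n$ be a subspace with $\Pi\cap N_{x_0}=\{0\}$. We use orthogonal coordinates $x=(z,t)\in\Pi\times\R^m$; note that $m\ge1$. All statements are local, so we replace $\om$ by the epigraph $\{\delta>0\}$ from Section \ref{sec:conv}.

\subsection{The Topology of the Slices}

For $x=(z,t)$ put
$$S(x,r):=\{t':|t'-t|\le r,\ (z,t')\in Z\}.$$

\begin{lemma}\label{lem:slices}
There are $C_1\ge1$ and $r_0>0$ with the following property. If $|x-x_0|<r_0$, $0<r\le r_0$ and $\dist(x,Z)\le r$, then $S(x,C_1r)\ne\emptyset$, and the inclusion $S(x,r)\subset S(x,C_1r)$ induces zero in reduced \v Cech cohomology.
\end{lemma}

\begin{proof}
Since the microsupport is closed, there is $0<\eps\le1$ such that for $y$ near $x_0$
\begin{equation}\label{eq:gap}
N_y\text{ contains no }(\nu_z,\nu_t)\ne0\text{ with }|\nu_t|\le\eps|\nu_z|.
\end{equation}
For small $R$ let
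$$f(z',t'):=|z'-z|+\frac{\eps|t'-t|^2}{2R},\qquad K_R:=\{f\le\eps R/2\},\qquad g(z',t'):=|z'-z|^2.$$
Then $B(x,\eps R/4)\subset K_R\subset B(x,2R)$. Let $y\in Z\cap K_R$ with $g(y)>0$. By \eqref{eq:gap}, neither $\nabla f(y)$ nor any vector $\nabla g(y)+\lambda\nabla f(y)$ with $\lambda\ge0$ lies in $N_y$. The first fact and the estimate for non-characteristic tensor products \cite[Proposition 5.4.14]{KS} show that the microsupport of $\C_{Z\cap K_R}=\C_Z\otimes\C_{K_R}$ over $y$ lies in $N_y-\R_{\ge0}\nabla f(y)$. By the second fact it does not contain $\nabla g(y)$.

The microlocal Morse lemma \cite[Corollary 5.4.19]{KS} now says that restriction from $Z\cap K_R$ to $Z\cap K_R\cap\{g\le a\}$ is an isomorphism in cohomology for every $a>0$. Letting $a\to0$ we obtain
\begin{equation}\label{eq:slice}
\check H^*(Z\cap K_R)\xrightarrow{\ \sim\ }\check H^*(S(x,R)).
\end{equation}
The set $Z$ is a bi-Lipschitz image of a half-space. So for $C_1$ large there is a nonempty contractible set, the image of the intersection of a ball with the half-space, between $Z\cap K_r$ and $Z\cap K_{C_1r}$. Both assertions follow from \eqref{eq:slice}.
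\end{proof}

\subsection{Extension Along the Slices}

\begin{proposition}\label{prop:ext}
There are a neighbourhood $U$ of $x_0$ and a bounded extension operator $E$ from $L^2$ forms on $\om$ to $L^2$ forms on $U$ such that
$$E(\alpha\wedge u)=\alpha\wedge Eu\quad\text{for }\alpha\in\Pi\otimes\C,\qquad dEu=Edu\quad\text{for $u$ smooth on $Z$}.$$
\end{proposition}

\begin{proof}
\emph{Step 1: a system of chains.}
Let $(\rho_Q)$ be the usual partition of unity for the dyadic Whitney cubes $Q$ of $\R^n\setminus Z$. We consider ordered tuples $\sigma=(Q_0,\dots,Q_k)$ for which the supports of the $\rho_{Q_i}$ have a common point. Let $\ell_\sigma$ be the side length and $x_\sigma=(z_\sigma,t_\sigma)$ the lowest corner of $Q_0$. Let $\sigma_i$ be the tuple with $Q_i$ omitted.

There is $C_0\ge1$ such that $\ell_{\sigma_i}\ge\ell_\sigma/C_0$, and such that $\delta$ changes by at most $C_0\ell_\sigma$ under each of the following moves: $z$ goes from $z_\sigma$ to $z_{\sigma_i}$; $z$ goes from $z_\sigma$ to a point in the projection of $\supp\rho_{Q_0}$; $t$ moves within a cube of side $\ell_\sigma$. Put $\lambda_m:=C_0+1$ and $\lambda_{k-1}:=C_0(2\lambda_k+C_0+1)$.

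For all tuples near $x_0$ we construct smooth $k$-chains $c_\sigma$ on $\R^m$, with $c_\sigma=0$ for $k>m$, such that:
\begin{itemize}
\item[(1)] $\int c_\sigma=1$ for $k=0$, and $\partial c_\sigma=\sum_i(-1)^ic_{\sigma_i}$ for $k\ge1$;
\item[(2)] $\delta(z_\sigma,t)\ge\lambda_k\ell_\sigma$ for $t\in\supp c_\sigma$;
\item[(3)] the images of the $c_\sigma$ under $t\mapsto(t-t_\sigma)/\ell_\sigma$ form a finite set.
\end{itemize}
We use induction on $k$, shrinking the neighbourhood of $x_0$ at each of the finitely many steps.

Let $1\le k\le m$. Then $b:=\sum_i(-1)^ic_{\sigma_i}$ is a reduced cycle. After rescaling it takes only finitely many values, so it is supported in $B(t_\sigma,A\ell_\sigma)$ for a constant $A$. On its support $\delta(z_\sigma,\cdot)>2\lambda_k\ell_\sigma$. Enlarge $A$ so that Lemma \ref{lem:slices} applies to $x=x_\sigma-2\lambda_k\ell_\sigma e$ and $r=A\ell_\sigma$. The sets
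$$S_R:=\{t:|t-t_\sigma|\le R,\ \delta(z_\sigma,t)\ge2\lambda_k\ell_\sigma\}$$
are translates of $S(x,R)$. Let $O$ be the interior of the union of those closed cubes of the grid $t_\sigma+\ell_\sigma\Z^m$ that meet $S_{C_1r}$. The inclusion $\operatorname{int}S_r\subset O$ factors through $S_r\subset S_{C_1r}$. It is therefore zero in reduced cohomology, and hence in reduced homology. Thus $b=\partial c_\sigma$ for a smooth chain $c_\sigma$ in $O$, and (2) holds on $O$. After rescaling only finitely many pairs $(b,O)$ occur. Fixing one filling for each pair gives (3).

For $k=0$ the set $O$ is defined in the same way. It is nonempty, and we take a bump function in $O$. For $k=m+1$ the chain $b$ is a compactly supported $m$-cycle in $\R^m$, so $b=0$, as (1) requires.

\emph{Step 2: the operator.}
Write a form as $u=\sum_Idt^I\wedge u_I$, where the $u_I$ contain no $dt$. For a $k$-chain $c$ let
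$$I_cu(z):=\sum_{|I|=k}\int c^I(t)\,u_I(z,t)\,dt.$$
Then $I_cdu=I_{\partial c}u+(-1)^kdI_cu$, and $I_c(\alpha\wedge u)=(-1)^k\alpha\wedge I_cu$ for $\alpha\in\Pi\otimes\C$. On $U\setminus Z$, with $U$ small, define
$$Wu:=\sum_\sigma\omega_\sigma\wedge I_{c_\sigma}u,\qquad
\omega_\sigma:=\rho_{Q_0}\,d\rho_{Q_1}\wedge\dots\wedge d\rho_{Q_k}.$$
Put $Eu:=u$ on $U\cap\om$ and $Eu:=Wu$ on $U\setminus Z$.

By (2) and (3), the term with index $\sigma$ only uses values of $u$ at points of $\om$ where $\delta\asymp\ell_\sigma$, at distance $O(\ell_\sigma)$ from $x_\sigma$. These sets have bounded overlap. Since $|\omega_\sigma|\le C\ell_\sigma^{-k}$ and $|c_\sigma|\le C\ell_\sigma^{k-m}$, the Cauchy--Schwarz inequality in $t$ shows that $E$ is bounded on $L^2$.

Clearly $W$ commutes with $\alpha\wedge$, and $W1=1$. Moreover,
$$Wdu-dWu=\sum_\sigma\omega_\sigma\wedge I_{\partial c_\sigma}u-\sum_\sigma d\omega_\sigma\wedge I_{c_\sigma}u.$$
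Insert (1) in the first sum. The faces $\sigma_i$ with $i\ge1$ drop out because $\sum_Qd\rho_Q=0$. The faces $\sigma_0$ give the second sum because $\sum_Q\rho_Q=1$. So $dW=Wd$.

\emph{Step 3: there is no jump at the boundary.}
Let $u$ be smooth on $\R^n$ and put $\mathcal Ju:=dEu-Edu$. Let $\eta_\eps$ vanish within distance $\eps$ of $Z$ and equal $1$ beyond distance $2\eps$, with $|\nabla\eta_\eps|\le C/\eps$. We have $|Wu(x)|\le C\sup\{|u(y)|:|y-x|\le C\dist(x,Z)\}$. So $Wu-u$ and its exterior derivative are bounded on $U\setminus Z$, and
$$\mathcal Ju=\lim_{\eps\to0}d\eta_\eps\wedge(Wu-u).$$
For a smooth chain $c$ supported in a closed ball $B\subset U$ of radius $\rho$ this yields
\begin{equation}\label{eq:jump}
|\scp{\mathcal Ju}{c}|\le C\rho^{n-1}\sup|c|\,\sup_{B\cap\partial\om}|u|.
\end{equation}
Suppose that $\mathcal J$ vanishes on constant forms of degree $k$, and let $u$ have degree $k$. Cover $U\cap\partial\om$ by $O(\rho^{1-n})$ balls of radius $\rho$, split a given chain $c$ by a partition of unity, and subtract from $u$ its value at the centre of each ball. Then \eqref{eq:jump} gives $\scp{\mathcal Ju}{c}=O(\rho)$, so $\mathcal Ju=0$. Constant forms of degree $k+1$ are exact and $\mathcal Jd=-d\mathcal J$, so $\mathcal J$ vanishes on them too. Since $\mathcal J1=0$, induction gives $\mathcal J=0$.
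\end{proof}

\subsection{The Model Complexes}

We return to the bounded set $\om$. For a subspace $Y\subset\C^n$ of covectors let $d_Y$ be the de Rham complex modulo the ideal generated by $Y$. It acts on functions with values in $\Lambda(\C^n/Y)$, with weights $a_j=j$. Up to the factor $i$, its symbol is the Koszul complex $\mathcal K_Y$ of a basis of the linear forms that vanish on $Y$.

\begin{corollary}\label{cor:model}
Let $x_0\in Z$. Suppose that $Y$ contains no nonzero real vector and that $\Pi:=\Re Y$ meets $N_{x_0}$ only in $0$. Then $d_Y$ has a parametrix over a neighbourhood of $x_0$.
\end{corollary}

\begin{proof}
Let $E$ be as in Proposition \ref{prop:ext}, or the restriction to a small ball $U$ if $x_0\in\om$. As $Y\subset\Pi\otimes\C$, it descends to $\Lambda(\C^n/Y)$. The complex $d_Y$ is elliptic with constant coefficients. So there is a Fourier multiplier $G$ of order $-1$ with $d_YG+Gd_Y=1-G_0$, where $G_0$ is smoothing. Let $\eta\in C_c^\infty(U)$ equal $1$ near $x_0$. For smooth $u$ supported near $x_0$ we have, on $\om$,
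$$u=d_YG\eta Eu+G\eta Ed_Yu+\big(G(d\eta\wedge Eu)+G_0\eta Eu\big).$$
Both $G\eta E$ and the last term map $L^2$ boundedly into $H^1$. This is \eqref{eq:param} with $t_j=j$.
\end{proof}

\section{The Sufficiency of the Condition}\label{sec:suff}

Fix a free ultrafilter on $\mathbb N$. The following lemma is a form of the projection property of Taylor's joint spectrum \cite{Ta,Sl}.

\begin{lemma}\label{lem:taylor}
Let $T$ be a bounded chain map of a complex of Hilbert spaces and bounded operators. If $T-\lambda$ is surjective in cohomology for all $\lambda\in\C$, then the complex is exact.
\end{lemma}

\begin{proof}
Let $V$ be the space of cycles in some degree and $b$ the differential into $V$. We regard $T$ as an operator on $V$. By assumption $(b,T-\lambda)$ maps onto $V$, so
$$\|b^*v\|+\|(T-\lambda)^*v\|\ge c_\lambda\|v\|\qquad(v\in V)$$
with $c_\lambda>0$. This inequality persists in the ultrapower of $V$. If $b$ is not onto, then $b^*$ has a nonzero kernel in the ultrapower. That kernel is invariant under $T^*$, and $T^*$ has an approximate eigenvalue on it. This contradicts the inequality.
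\end{proof}

\begin{lemma}\label{lem:det}
Let $\mathcal F$ be a finite complex of finitely generated free modules over a commutative $\C$-algebra, and let $\mathfrak m$ be a character such that $\mathfrak m(\mathcal F)$ is exact. Then there is $g$ with $\mathfrak m(g)=1$ such that multiplication by $g$ is null-homotopic on $\mathcal F$.
\end{lemma}

\begin{proof}
Let $a$ be the differential of $\mathcal F$ and $b$ a constant contracting homotopy for $\mathfrak m(a)$. The chain map $T:=ab+ba$ is null-homotopic and $\mathfrak m(T)=1$. By the Cayley--Hamilton theorem, $g:=\det T$ is $T$ times a polynomial in $T$.
\end{proof}

We now use Calkin's representation. For a Hilbert space $H$ let $H^\flat$ be the closed subspace of its ultrapower given by the sequences with weak limit zero. Bounded operators act on $H^\flat$, adjoints are preserved, and compact operators act as zero. A self-adjoint operator which is not Fredholm has an orthonormal Weyl sequence, and hence a kernel in $H^\flat$. Consequently, if a sequence of operators $b$ induces an exact complex on the spaces $H^\flat$, then $b+b^*$ is Fredholm.

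\begin{proof}[Proof of Theorem \ref{thm:crit}, {\rm(iv)}$\Rightarrow${\rm(i)}]
Let $\frX:=\bigoplus_{l\in\Z}H^{-l}(\om)^\flat$. Terms of lower order are compact. So $\frX$ is a graded module over the commutative ring $C^\infty(Z)[\xi]$, with $\xi$ acting as $D$, and $p\otimes\frX$ is the direct sum of the complexes $(X^{-l})^\flat$. It suffices to show that $p\otimes\frX$ is exact. Suppose it is not. All complexes below are graded, and each homogeneous part is a finite complex of Hilbert spaces.

\emph{Step 1: finding a point.}
Apply Lemma \ref{lem:taylor} successively to multiplication by $x_1,\dots,x_n$, passing to the mapping cone each time. We obtain $y\in\C^n$ such that
$$\mathcal C:=\mathcal K(x-y)\otimes p\otimes\frX$$
is not exact, where $\mathcal K(x-y)$ is the Koszul complex of the functions $x_i-y_i$. By (A1) these functions do not generate the unit ideal, so $y\in Z$.

\emph{Step 2: finding a direction.}
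For a subspace $Y\subset\C^n$ let $\mathcal C_Y:=\mathcal K_Y\otimes\mathcal C$, so that $\mathcal C_{\C^n}=\mathcal C$. Choose $Y$ minimal such that $\mathcal C_Y$ is not exact. If a linear form $\ell$ does not vanish on $Y$, its mapping cone on $\mathcal C_Y$ is $\mathcal C_{Y\cap\ker\ell}$. Hence every such $\ell$ is bijective on $H(\mathcal C_Y)$.

Suppose $\dim Y\ge2$, and let $\ell_1,\ell_2$ be independent on $Y$. An exact complex of Hilbert spaces is contractible, so $\ell_1$ has a bounded homotopy inverse $\ell_1'$ on each homogeneous part. Then $\ell_1'\ell_2-\lambda$ is bijective in cohomology for all $\lambda$, which contradicts Lemma \ref{lem:taylor}. Thus $Y=\{0\}$ or $Y=\C\zeta$ with $\zeta\ne0$.

In the second case we claim that $(y,\zeta)\in\Char P$. Otherwise Lemma \ref{lem:det} gives $g\in C^\infty(Z)[\xi]$ with $g(y,\zeta)=1$ that vanishes on $H(\mathcal C_Y)$. Take $\ell$ with $\ell(\zeta)=1$. By (A1) and Hadamard's lemma, $g$ acts on $H(\mathcal C_Y)$ as $g(y,\ell\zeta)$, a nonzero polynomial in $\ell$. Since $\ell$ is injective and raises the grading by one, this polynomial is injective. So $H(\mathcal C_Y)=0$, a contradiction.

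\emph{Step 3: conclusion.}
In both cases (N) shows that Corollary \ref{cor:model} applies to $Y$ at $y$. By Lemma \ref{lem:transfer} there is a smooth $\eta$ with $\eta(y)=1$ that vanishes on $H(\mathcal K_Y\otimes\frX)$. By (A2) a power of $\eta$ vanishes on $H(\mathcal C_Y)$. By (A1), however, $\eta$ acts there as the identity. So $\mathcal C_Y$ is exact, a contradiction.
\end{proof}

\section{The Index Theorem}\label{sec:index}

Assume (C). We reduce $P$ to order zero and deform it until it is a bundle map near the boundary. At smooth boundaries one does this with symbols that are holomorphic in a half-plane \cite{BdM}. Here we use symbols that are holomorphic in a tube. The dual of a cone $K$ is $K^\vee:=\{v:v\cdot\nu\ge0\text{ for all }\nu\in K\}$.

\subsection{A Field of Cones}

Exactness is an open condition and $C_x$ is upper semicontinuous. So $\partial\om$ is covered by finitely many balls $B_i$, $i\ge1$, with closed convex cones $K_i$ containing no line, such that
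\begin{equation}\label{eq:Ki}
C_x\setminus\{0\}\subset\operatorname{int}K_i\quad\text{and}\quad p(x,\cdot)\text{ is exact on }T_{K_i}\qquad(x\in Z\cap B_i).
\end{equation}
Let $\eps$ be a Lebesgue number of this cover. Take a partition of unity $(\eta_l)$ on $\partial\om$ with $\supp\eta_l\subset B(y_l,\eps/2)$, $y_l\in\partial\om$, and take $\nu_l\in C_{y_l}\setminus\{0\}$. For each $x\in\partial\om$, the point $x$ and all $y_l$ with $\eta_l(x)\ne0$ lie in a common $B_i$. Hence any continuous extension of $\sum_l\eta_l\nu_l$ to $Z$ is admissible.

Now let $w$ be any admissible field. We may choose the cover such that, in addition to \eqref{eq:Ki}, $w(x)\in\operatorname{int}K_i$ for $x\in Z\cap B_i$. Let $(\kappa_i)_{i\ge0}$ be a smooth partition of unity on $\R^n$ with $\supp\kappa_i\subset B_i$ for $i\ge1$. Then $\kappa_0$ vanishes on a closed neighbourhood $Z_0$ of $\partial\om$ in $Z$. Let $\theta_i\in C_c^\infty(\R^n)$ be probability densities such that $\supp\theta_i$ generates the cone $K_i^\vee$ for $i\ge1$. Put $\theta(x,v):=\sum_i\kappa_i(x)\theta_i(v)$, and let $\Gamma_x$ be the closed convex cone generated by $\supp\theta(x,\cdot)$. Then:
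\begin{itemize}
\item[(a)] For $x\in Z_0$, $p(x,\cdot)$ is exact on $T_{\Gamma_x^\vee}$, and $v\cdot w(x)>0$ for $v\in\Gamma_x\setminus\{0\}$.
\item[(b)] $\Gamma_x\subset\Gamma_y$ for $y$ near $x$.
\item[(c)] There is $\eps_0>0$ such that $x+v\in\om$ for all $x\in\om$ and $v\in\Gamma_x$ with $|v|\le\eps_0$.
\end{itemize}
Property (c) follows from \eqref{eq:hyper} and compactness. Indeed, for $x\in\partial\om$ the hypothesis of \eqref{eq:hyper} holds for all nonzero vectors of the closed cone $\sum_{i:x\in B_i}K_i^\vee$, and this cone contains $\Gamma_y$ for $y$ near $x$.

\subsection{Reduction to Order Zero}

For $\tau\ge0$, $\Im\zeta\in\Gamma_x^\vee$ and $(\zeta,\tau)\ne0$ let
$$\varrho(x,\zeta,\tau):=\Big(\int(v\cdot\zeta+i\tau)^{1/2}\,\theta(x,v)\,dv\Big)^2,\qquad
\varrho(x,\zeta):=\varrho(x,\zeta,0).$$
The square root lies in the closed first quadrant and is nonzero for almost all $v$. Hence $\varrho\ne0$ and $\Im\varrho\ge0$. The function $\varrho$ is continuous, homogeneous of degree one in $(\zeta,\tau)$, and holomorphic in $\zeta$ inside the tube. For real $\zeta=\xi$ it is smooth away from $(\xi,\tau)=0$, because for $\xi\ne0$ the image of $\theta$ under $v\mapsto v\cdot\xi$ is a smooth density. Moreover,
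\begin{equation}\label{eq:nonzero}
v\cdot\zeta+\mu\varrho(x,\zeta)\ne0\qquad\text{for }v\in\Gamma_x,\ \mu>0,\ \zeta\in T_{\Gamma_x^\vee}.
\end{equation}
Indeed, both terms lie in the closed upper half-plane. If $\varrho(x,\zeta)$ is real, then $v\cdot\zeta$ is zero or real of the same sign for all $v\in\supp\theta(x,\cdot)$, and hence for all $v\in\Gamma_x$.

We say that a symbol $a(x,\xi)$ is \emph{one-sided at $x$} if $a(x,\xi)=\int e^{iv\cdot\xi}k(v)\,dv$ for a tempered distribution $k$ supported in $\Gamma_x$. By the Paley--Wiener theorem this holds for boundary values of tempered holomorphic functions in the tube over $\Gamma_x^\vee$.

For $l\in\Z$ let $\Lambda^l$ be the operator with symbol $\varrho(x,\xi,\tau)^l$, with its Schwartz kernel cut off to $|x-y|<\eps_0$. Near $\partial\om$ its symbol is one-sided. By (c), with $\eps_0$ small, $(\Lambda^lu)|_\om$ depends only on $u|_\om$. So $\Lambda^l$ maps $H^s(\om)$ to $H^{s-l}(\om)$. In the calculus with parameter \cite[Section 9]{Sh}, $\Lambda^l\Lambda^{-l}-1$ has order $-1$, and hence norm $O(1/\tau)$ on each $H^s(\R^n)$. We fix $\tau$ so large that the finitely many maps $\Lambda^{-a_{j\beta}}:H^{-a_{j\beta}}(\om)\to L^2(\om)$ are isomorphisms.

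For a continuous symbol $a$ on $Z\times S^{n-1}$, extended homogeneously of degree zero, let $\mathsf T(a):=1_\om\Op(a)1_\om$. This is a well-defined element of the Calkin algebra of $L^2(\om)$, of norm at most $\sup|a|$. Conjugation with the operators $\Lambda^{-a_{j\beta}}$ turns $X^0$ into a complex of $L^2$ spaces. Modulo compact operators its differential is
\begin{equation}\label{eq:reduced}
\mathsf T\big(p(x,\upsilon)\big),\qquad\upsilon(x,\xi):=\xi/\varrho(x,\xi).
\end{equation}

\subsection{The Deformation}

Let $\frA\subset C(Z\times S^{n-1})$ be the closed subalgebra of symbols that are one-sided at every $x\in Z_0$. For $a\in\frA$ the operator $1_\om\Op(a)1_{\R^n\setminus\om}$ is compact. Indeed, after freezing the symbol at a boundary point, it vanishes near that point by (b) and (c). Therefore $\mathsf T$ is multiplicative on $\frA$.

Let $\kappa:Z\to[0,1]$ be continuous, supported in $Z_0$ and equal to $1$ near $\partial\om$. For $0\le\sigma\le1$ put
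$$b_\sigma:=p\big(x,(1-\sigma\kappa)\upsilon+\sigma\kappa w\big).$$
Since $\frA$ contains $C(Z)$ and the components of $\upsilon$, this is a complex of free $\frA$-modules.

\begin{lemma}\label{lem:contract}
Each $b_\sigma$ is contractible over $\frA$.
\end{lemma}

\begin{proof}
The elements of $\frA$ that act null-homotopically form an ideal. By Lemma \ref{lem:det} and Gelfand's theory, it suffices to show that $\mathfrak m(b_\sigma)$ is exact for every character $\mathfrak m$. On $C(Z)$ the character is evaluation at some $x$. If $x\notin Z_0$, then $\frA$ contains all continuous symbols supported near $x$. So $\mathfrak m$ is evaluation at a point $(x,\xi)$, and the claim follows from ellipticity.

Let $x\in Z_0$ and $\zeta:=\mathfrak m(\upsilon)\in\C^n$. The symbols $\partial_{\xi_j}\varrho$ lie in $\frA$, and $\sum_j\upsilon_j\partial_{\xi_j}\varrho=1$ by Euler's identity. Hence $\zeta\ne0$. Let $v\in\Gamma_x$ and $\mu>0$. By (b) and \eqref{eq:nonzero}, $\eta\,(v\cdot\upsilon+\mu)^{-1}\in\frA$ for cut-off functions $\eta$ supported near $x$. Thus
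$$v\cdot\zeta+\mu\ne0\qquad(v\in\Gamma_x,\ \mu>0).$$
This has two consequences. First, by (a), $\zeta$ is not a negative multiple of $w(x)$. So $\zeta_\sigma:=(1-\sigma\kappa(x))\zeta+\sigma\kappa(x)w(x)$ is nonzero. Second, the numbers $v\cdot\zeta+\mu$ form a convex cone in $\C\setminus\{0\}$, which must lie in a closed half-plane. So there is $c\ne0$ with $\Im c\ge0$ and $\Im(c\zeta)\in\Gamma_x^\vee$. It follows that $c\zeta_\sigma\in T_{\Gamma_x^\vee}$. By (a), $\mathfrak m(b_\sigma)=p(x,\zeta_\sigma)$ is exact.
\end{proof}

\begin{proof}[Proof of the formula in Theorem \ref{thm:index}]
By Lemma \ref{lem:contract}, $\mathsf T(b_\sigma)$ induces an exact complex on the spaces $L^2(\om)^\flat$. So $\mathsf T(b_\sigma)+\mathsf T(b_\sigma)^*$, acting from even to odd degrees, is Fredholm. Its index does not depend on $\sigma$, and for $\sigma=0$ it is $\chi(P)$ by \eqref{eq:reduced}.

Near $\partial\om$ the symbol $b_1$ equals the exact complex $p(x,w(x))$ and does not depend on $\xi$. We may thus apply the Atiyah--Singer theorem for elliptic operators of order zero that are bundle isomorphisms outside a compact set \cite{AS}. It gives $\chi(P)=\ind_t[b_1]$.

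It remains to identify the class. Let $\mathbb B\subset\R^n$ be the closed unit ball and $A:=(Z\times S^{n-1})\cup(\partial\om\times\mathbb B)$. For a map $F:Z\times\mathbb B\to\C^n$, the class of $p(x,F)$ in $K(Z\times\mathbb B,A)$ depends only on the homotopy class of $F|_A$ among maps for which $p(x,F)$ is exact. On $A$ the symbol $b_1$ corresponds to $F=(1-\kappa)\xi/\varrho+\kappa w$. Replace $\varrho$ by $\varrho_\sigma:=(1-\sigma)\varrho+i\sigma$. For $\sigma>0$ the vector $(1-\kappa)\xi+\kappa\varrho_\sigma w$ is either real and nonzero, or $x\in Z_0$ and its imaginary part is a positive multiple of $w$. So exactness is preserved. Next rotate by the scalar $i$ to reach $(1-\kappa)\xi+i\kappa w$, and move linearly to $\xi+i\kappa w$. Finally pass to $Z\times\R^n$ and deform $\kappa$ to $1$. During this last step the complex stays exact over $\partial\om$ and for large $|\xi|$. Hence $[b_1]=[p(x,\xi+iw)]$.
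\end{proof}

The last assertion of Theorem \ref{thm:index} follows from $N_x=C_x$ for $C^1$ or convex domains. The case $n\le3$ is treated in Section \ref{sec:three}.

\begin{proof}[Proof of Corollary \ref{cor:GB}]
Fix $x$. The weights define an action of the circle under which $p(x,\cdot)$ is an equivariant complex on $\C^n$, exact away from $0$. By the equivariant Thom isomorphism, its class is a Laurent polynomial $\mathsf N(\lambda)$ times the class of the Koszul complex. Restriction to the origin gives
\begin{equation}\label{eq:hilbert}
\sum_{j,\beta}(-1)^j\lambda^{a_{j\beta}}=\mathsf N(\lambda)(1-\lambda)^n.
\end{equation}
Applying $(\lambda\partial_\lambda)^n$ at $\lambda=1$ shows $\mathsf N(1)=\mathsf N$.

Admissibility is stable under small perturbations, so we may take $w$ smooth with nondegenerate zeros $x_l$. The class of $p(x,\xi+iw)$ is a sum of contributions from the points $(x_l,0)$. Each is $\mathsf N$ times the corresponding contribution for the de Rham complex. The latter complex has index $\chi(\om)$ by \cite{CM}, which proves the formula.

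Every $\nu\in\R^n$ lies in $N_x$ when $x$ minimises $\nu\cdot x$ on $Z$. So if $p$ does not depend on $x$, (N) forces $\Char P=\emptyset$.
\end{proof}

\section{The Three-Dimensional Case and Its Indices}\label{sec:three}

\begin{lemma}\label{lem:three}
Let $n=3$, $x\in\partial\om$ and $v\ne0$ with $v^\perp\cap N_x=\{0\}$. Then $v\cdot\nu$ is nonzero and of one sign for all $\nu\in C_x\setminus\{0\}$.
\end{lemma}

\begin{proof}
Near $x$ write $\om=\{x_3>g(x_1,x_2)\}$. The claim is clear if $v$ is vertical. Otherwise a linear change of coordinates that preserves the vertical direction gives $v=(1,0,0)$. There is $\eps>0$ such that all nonzero $\nu\in N_y$, for $y$ near $x$, satisfy $\nu_3>0$ and $|\nu_1|>\eps\nu_3$. In particular, the planes $\{x_2=c\}$ are non-characteristic. By \cite[Proposition 5.4.13]{KS}, the microsupport of the epigraph of $g(\cdot,c)$ consists of projections $(\nu_1,\nu_3)$ of such covectors. So it contains no covector $(-\lambda,1)$ with $|\lambda|\le\eps$.

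It follows that $g(x_1,c)-\lambda x_1$ has no local extremum. Indeed, suppose that it has one at $y_1$, and let $f:=x_3-g(y_1,c)-\lambda(x_1-y_1)$. At a minimum, $\{f<0\}$ misses the epigraph locally, which gives local cohomology in degree $0$. At a maximum, $\{f<(x_1-y_1)^2\}$ meets the epigraph on both sides of $\{x_1=y_1\}$ but not on this line, which gives local cohomology in degree $1$.

Hence all these functions are strictly monotone. By continuity the direction does not depend on $(c,\lambda)$. So $\partial_1g\ge\eps$ almost everywhere near $x$, or $\partial_1g\le-\eps$ almost everywhere near $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro} and of the last assertion of Theorem \ref{thm:index}]
Let $n=3$. If (N) holds and $(x,\zeta)\in\Char P$ with $x\in\partial\om$, apply Lemma \ref{lem:three} to $v:=\Re\zeta\times\Im\zeta$. This gives (C), and by \eqref{eq:hyper} also (b). Conversely, (b) implies $v^\perp\cap C_x=\{0\}$, so (a) and (b) imply (C) and hence (N). Now use Theorem \ref{thm:crit} and the index formula. For $n=2$, condition (N) excludes all characteristics over $\partial\om$, so it again implies (C).
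\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
Let $z:=x_1+ix_2$, and let $P$ be the Koszul complex of the commuting vector fields
$$\partial_3,\qquad\partial_{\bar z},\qquad z^k\partial_z.$$
For $k=0$ this is the de Rham complex. For $k\ge1$ the set $\Char P$ is given by $z=0$ and $\zeta\in\C(1,i,0)$. So $P$ is elliptic, and (b) holds at the two poles of the ball. By Corollary \ref{cor:hilbert} the adjoint complex is maximal compact. The space $\ker A_2^*=\ker\bP_0$ consists of the constants.

The field $w(x)=-x$ is admissible. Put $y:=\xi_1+i\xi_2-iz$. Up to constant factors, $p(x,\xi-ix)$ is the Koszul complex of the map
$$(x,\xi)\mapsto\big(\xi_3-ix_3,\ y,\ z^k(\bar y-2i\bar z)\big)\in\C^3.$$
Its topological index is the degree of this map, up to a sign independent of $k$. The term $z^k\bar y$ can be removed by a homotopy, and $z^k\bar z$ has winding number $k-1$. Since $\chi(P)=1$ for $k=0$, we get $\chi(P)=1-k$ and $\ind\calD=k-1$.
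\end{proof}

\begin{remark}
No such example exists among Fredholm complexes with $J=n=3$, pure weights and homogeneous constant coefficient operators. For these $\Char P=\emptyset$. By the acyclicity lemma of Peskine and Szpiro, the transposed symbol complex is then a free resolution of a graded module of finite length. Its Hilbert series is the polynomial $\mathsf N(\lambda)$ from \eqref{eq:hilbert}. The kernel of $P_0$ on a connected set is dual to this module and so has dimension $\mathsf N$. Thus Corollary \ref{cor:GB} gives \eqref{eq:PW}.
\end{remark}

\begin{remark}\label{rem:sharp}
In Theorem \ref{thm:crit} the cone $N_x$ cannot be replaced by the limits of normals. Take the complex above with $k=1$, and a cube that the $x_3$-axis touches in a single point, lying inside an edge. No face normal at that point is horizontal. Yet (b) fails, so $P$ is not Fredholm.

For $n=4$ it cannot be replaced by $C_x$ either. Write $x=(z,t)\in\C^2$, let $\Phi(t):=te^{i\log|t|}$ be the bi-Lipschitz spiral map, and put
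$$\om:=\{|z-1|^2+|\Phi(t)-1|^2<2\}.$$
The boundary is smooth for $t\ne0$, and near $t=0$ it is a Lipschitz graph in the direction $z-1$. Let $P$ be the Koszul complex of $\partial_t,\partial_{\bar t},\partial_{\bar z},z\partial_z$. Its characteristics lie over $\{z=0\}$ and give the plane $\Pi=\C\times\{0\}$. At boundary points with $z=0$ and $t\ne0$ the normal is not in $\Pi$.

At the origin let $\nu\in\Pi\setminus\{0\}$. The map $(z,t)\mapsto(z,\Phi(t))$ sends $\om$ to a ball, and some rotation field of this ball has $z$-component $-\nu$ at the origin. Transported back, its flow preserves $Z$ and has bounded speed. So it strictly decreases, near the origin, every $f$ with $\nabla f$ close to $\nu$. This flow pushes a small neighbourhood of a zero of $f$ into $\{f<0\}$, whence $\nu\notin N_0$. Thus $P$ is Fredholm.

On the other hand, $C_0$ contains the vectors $(1,\nabla\Re\Phi(t))$ for $t\ne0$. The set of these gradients is invariant under rotations. Averaging gives $(1,0)\in C_0\cap\Pi$, so (C) fails.
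\end{remark}

\section{Conclusion}\label{sec:con}

For complexes without boundary conditions, and by duality for those with full boundary conditions, a Lipschitz boundary affects the Fredholm property only through its microsupport. The complexes of \cite{PW} belong to the extreme case without complex characteristics. There every Lipschitz domain is allowed, and the index sees only the ranks, the orders and $\chi(\om)$.

The results have two limits. First, Theorem \ref{thm:crit} characterises the Fredholm property with the full gain of derivatives. We do not claim that compactness of the $L^2$ Hilbert complex alone implies (N). Second, for $n\ge4$ the index formula does not cover the Fredholm complexes for which (C) fails, such as the one in Remark \ref{rem:sharp}. In view of \cite{SS}, one expects the graph of $w$ to be replaced there by a normal cycle carried by the microsupport.

\end{document}
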